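\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\capac}{\operatorname{cap}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\mm}{\mathbf{m}}

\begin{document}

\title[Vertex decomposing Coxeter-like complexes]{Vertex decomposing Coxeter-like complexes of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Babson and Reiner conjectured that the Coxeter-like complex $\Delta_T$ of a tree with $n$ nodes and $b$ leaves is $(n-b-1)$-connected. Hersh proved this by shelling the $(n-b)$-skeleton with the help of an inversion function on tree labellings. We give a short inductive proof that this skeleton is vertex decomposable, hence shellable. The main step is to pin one label to a leaf, deleting the vertices that put it elsewhere from the bottom of the tree upward.

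The argument covers all the skeleta in Hersh's general shelling theorem and allows arbitrary node capacities. We also deduce greedy sorting rules, and give a tree for which the $(n-b+1)$-skeleton is not shellable.
\end{abstract}

\maketitle

\section{Introduction.}

Babson and Reiner [BR] attached a cell complex to each minimal generating set of a finite group, taking as cells the cosets of the subgroups generated by its subsets. A minimal set of transpositions generating $S_n$ is the edge set of a tree $T$ on $n$ nodes, and the resulting \emph{Coxeter-like complex} $\Delta_T$ is simplicial. To specify a face, delete some edges of $T$ and share the labels $1,\dots,n$ among the resulting pieces, giving each piece as many labels as it has nodes. More generally, a vector $\mm$ may assign to each node $v$ an integer \emph{capacity} $\capac(v)\ge 0$. Each piece then receives as many labels as its total capacity, and the complex is denoted $\Delta_{(T,\mm)}$.

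Paths give the type A Coxeter complexes, which are shellable spheres. A star with $m$ leaves of capacity one and a center of capacity $n-m$ gives the \emph{chessboard complex} $M_{m,n}$ of nonattacking rook placements on an $m\times n$ board. Connectivity bounds for chessboard complexes were proved in [BLVZ] and shown to be sharp in [SW]. Ziegler [Zi] proved that the corresponding skeleta are vertex decomposable, and that all of $M_{m,n}$ is when $n\ge 2m-1$; see also [At] and, for an explicit shelling, [JVZ]. For general trees, the following was proposed in [BR].

\begin{conjecture}[Babson--Reiner]\label{conj}
For a tree $T$ with $n\ge 2$ nodes, $b$ of them leaves, $\Delta_T$ is $(n-b-1)$-connected.
\end{conjecture}

Hersh [He] proved the stronger statement that the $(n-b)$-skeleton is shellable. She first treats trees of \emph{distributable capacity}, those with $\capac(v)\ge\deg(v)-1$ for all $v$. For these she builds an inversion function out of priority orders on edges and labels, seven kinds of label inversion and a base-labelling algorithm, and uses a potential function to obtain a weak order. Linear extensions of that order are shellings, which she then extends to skeleta. We know of no other proof of the conjecture.

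We reprove her theorem by an induction that needs none of these constructions. Specifically, we show that
\begin{enumerate}
\item $\Delta_{(T,\mm)}$ is vertex decomposable if $(T,\mm)$ has distributable capacity (Theorem~\ref{distrib});
\item the $(|E|-1)$-skeleton of $\Delta_{(T,\mm)}$ is vertex decomposable if $E$ is a set of edges such that at most $\capac(S)+1$ of them leave any subtree $S$ (Theorem~\ref{skeleta});
\item the $(n-b)$-skeleton of $\Delta_T$ is therefore vertex decomposable, and Conjecture~\ref{conj} holds (Corollary~\ref{nb} and Theorem~\ref{main}).
\end{enumerate}
Statement (2) contains Hersh's general shelling theorem [He, Theorem~3.5], as we check in Proposition~\ref{compare}. The only outside fact used in proving (1)--(3) is that a pure shellable $d$-dimensional complex is $(d-1)$-connected.

The idea for (1) is to choose a leaf $r$ and a label $x$, and to delete every vertex of the complex that separates $x$ from $r$, starting at the edges farthest from $r$. In each link that arises, a single node has given up one unit of capacity to hold $x$. That same node has also lost an edge, so the inequality $\capac(v)\ge\deg(v)-1$ survives.

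Several ingredients come from earlier work. Deletion and contraction of edges were used for these complexes in [BR]. The distributable capacity condition, the passage to skeleta through an edge set $E$, and the choice of $E$ in (3) are Hersh's. For a star, our deletions clear the rest of the column and row through one square of the board. This is a familiar device for chessboard and matching complexes (cf.\ [Zi], [At]), and an extension of Ziegler's decomposition to trees with one non-leaf node is announced in [He, Section~6]. What we add is an order of deletion that works for every tree.

Sections~\ref{sorting} and~\ref{sharp} contain short supplements on sorting and sharpness, which the proof does not use.

\section{Terminology, labelled forests and a key lemma}

Forests will have \emph{nodes}, and simplicial complexes will have \emph{vertices}. For a complex $\Delta$, write $\Delta^{(k)}$ for its $k$-skeleton, $\lk_\Delta(z)$ for the link of a vertex $z$, and $\Delta\setminus z$ for the subcomplex of faces avoiding $z$. The following notion is due to Provan and Billera [PB].

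\begin{definition}\label{vd}
A complex $\Delta$ is \emph{vertex decomposable of dimension $d$} if one of the following holds:
\begin{enumerate}
\item[(a)] $d=-1$ and $\Delta=\{\emptyset\}$;
\item[(b)] $\Delta$ is a cone over a vertex decomposable complex of dimension $d-1$;
\item[(c)] for some vertex $z$, the complexes $\Delta\setminus z$ and $\lk_\Delta(z)$ are vertex decomposable of dimensions $d$ and $d-1$, respectively.
\end{enumerate}
\end{definition}

Such a complex is pure of dimension $d$ and shellable. In case (b), cone off a shelling of the base. In case (c), shell $\Delta\setminus z$ and then add the facets containing $z$ in the order given by a shelling of the link. Consequently $\Delta$ is $(d-1)$-connected; see [Bj, Section~11].

We will use (c) in iterated form. Delete a sequence of vertices, one at a time. Suppose that the link of each, taken just before its deletion, is vertex decomposable of dimension $d-1$, and that the complex left at the end is vertex decomposable of dimension $d$. Then so is the original complex.

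To have a class of complexes closed under taking links, we pass from trees to forests.

\begin{definition}
A \emph{labelled forest} $F$ is a finite forest with nonnegative integer capacities on its nodes, together with a finite set of labels, each assigned to a component. Every component $C$ must receive exactly $\capac(C)=\sum_{v\in C}\capac(v)$ labels. We say $F$ has \emph{distributable capacity} if $\capac(v)\ge\deg(v)-1$ for every node $v$.
\end{definition}

A \emph{splitting} of $F$ along a set $D$ of edges is a labelled forest obtained by deleting the edges in $D$ and sharing the labels of each component among the pieces into which it breaks. A splitting along a single edge $e$ is a \emph{cut at $e$}. A splitting along $D$ induces one cut at each edge of $D$, by restoring the other edges. These cuts determine it, since the piece holding a label is determined by the side of each deleted edge on which the label lies.

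The splittings of $F$ are thus the faces of a simplicial complex $\Delta_F$ whose vertices are the cuts. Any splitting can be continued until no edges remain, so $\Delta_F$ is pure of dimension $|E(F)|-1$. When $F$ is a tree, this is the complex $\Delta_{(T,\mm)}$ of the introduction.

Let $x$ be a label assigned to the component containing a node $v$. A cut \emph{separates $x$ from $v$} if it assigns $x$ to a piece not containing $v$.

\begin{lemma}\label{key}
Let $F$ be a labelled forest.
\begin{enumerate}
\item The link of a cut $z$ in $\Delta_F$ is $\Delta_z$, where $z$ is regarded as a labelled forest.
\item Deleting all cuts at an edge $e$ leaves $\Delta_{F/e}$, where $F/e$ is obtained by contracting $e$ and adding the capacities of its ends.
\item Suppose that $\capac(v)\ge 1$ and that $x$ is a label of the component containing $v$. Deleting all cuts that separate $x$ from $v$ leaves a copy of $\Delta_{F'}$, where $F'$ is obtained by discarding $x$ and lowering $\capac(v)$ by one.
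\end{enumerate}
\end{lemma}

\begin{proof}
The faces containing $z$ are the splittings of $z$, which gives (1). The splittings that retain $e$ are the splittings of $F/e$, which gives (2). The faces surviving in (3) are the splittings that assign $x$ to the piece containing $v$. Discarding $x$ is a bijection from these to the splittings of $F'$, and it respects inclusion of faces.
\end{proof}

\section{Distributable capacity implies vertex decomposability}

We decompose the whole complex when the capacity is distributable, and then reduce the case of skeleta to this one by contracting edges.

\subsection{Pinning a label to a leaf}

\begin{theorem}\label{distrib}
If a labelled forest $F$ has distributable capacity, then $\Delta_F$ is vertex decomposable of dimension $|E(F)|-1$.
\end{theorem}

\begin{proof}
We use induction on the number of edges plus the number of labels. If there are no edges, then $\Delta_F=\{\emptyset\}$. Otherwise choose a node $r$ of degree one.

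Suppose first that $\capac(r)=0$. There is just one cut $z$ at the edge incident to $r$, and it lies in every facet. So $\Delta_F$ is a cone over $\Delta_z$. The forest $z$ has distributable capacity and one edge fewer, and induction applies.

Now suppose that $\capac(r)\ge1$. Root the component of $r$ at $r$, drawn at the top, and choose a label $x$ of this component. The cuts separating $x$ from $r$ are the cuts in this component that put $x$ below their edge. Delete them one at a time, \emph{in weakly decreasing order of the distance from their edge to $r$}. By Lemma~\ref{key}(3), what remains at the end is the complex of $F$ with $x$ discarded and $\capac(r)$ lowered by one. Since $\deg(r)=1$, this forest has distributable capacity. By induction its complex is vertex decomposable of dimension $|E(F)|-1$.

It remains to examine the link of one of these cuts $z$ just before it is deleted. Let $e$ be the edge of $z$, and let $v$ be the lower end of $e$. The link of $z$ in $\Delta_F$ is $\Delta_z$, and we determine which of its vertices have already gone. Let $z'$ be a vertex of this link that is also on the deletion list, say at the edge $e'\ne e$. The face $\{z,z'\}$ puts $x$ below both $e$ and $e'$, so one of these edges lies below the other. By our choice of order, $z'$ has been deleted if and only if $e'$ lies below $e$. The missing vertices of $\Delta_z$ are therefore the cuts at edges below $v$ that put $x$ below their edge. These are precisely the cuts of the forest $z$ that separate $x$ from $v$.

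We have $\capac(v)\ge1$. Indeed, if $v$ has a child then $\capac(v)\ge\deg_F(v)-1\ge1$, and if not then $z$ assigns $x$ to the piece $\{v\}$. By Lemma~\ref{key}(3), the link is thus a copy of $\Delta_{F'}$, where $F'$ is obtained from $z$ by discarding $x$ and lowering $\capac(v)$ by one. In passing from $F$ to $F'$, no degree has increased, and the only node to lose a unit of capacity is $v$, which has also lost the edge $e$. Hence $F'$ has distributable capacity. By induction the link is vertex decomposable of dimension $|E(F)|-2$, as required.
\end{proof}

\subsection{Decomposing skeleta of $\Delta_T$}

An edge \emph{leaves} a subtree $S$ if exactly one of its ends is in $S$. Call a set $E$ of edges of $F$ \emph{admissible} if every subtree $S$ of $F$ is left by at most $\capac(S)+1$ edges of $E$. Single nodes count as subtrees. Every subset of an admissible set is admissible.

\begin{theorem}\label{skeleta}
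If $E$ is an admissible set of $k$ edges in a labelled forest $F$, then $\Delta_F^{(k-1)}$ is vertex decomposable of dimension $k-1$.
\end{theorem}

\begin{proof}
We use induction on $|E(F)|$. The case $k=0$ is trivial, so let $k\ge 1$. If $E=E(F)$, then admissibility at single nodes says that $F$ has distributable capacity, and Theorem~\ref{distrib} applies.

Otherwise choose an edge $e\notin E$, and delete the cuts at $e$ from $\Delta_F^{(k-1)}$ in any order. No two of them lie in a common face, so the link of such a cut $z$ just before its deletion is $\Delta_z^{(k-2)}$. Any $k-1$ edges of $E$ form an admissible set in $z$. By induction, this link is vertex decomposable of dimension $k-2$.

By Lemma~\ref{key}(2), the complex left at the end is $\Delta_{F/e}^{(k-1)}$. Each subtree of $F/e$ comes from a subtree of $F$ with the same capacity and the same edges leaving it. So $E$ is admissible in $F/e$, and by induction this complex is vertex decomposable of dimension $k-1$.
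\end{proof}

\begin{corollary}\label{nb}
For a tree $T$ with $n\ge2$ nodes and $b$ leaves, $\Delta_T^{(n-b)}$ is vertex decomposable of dimension $n-b$, and in particular is shellable.
\end{corollary}

\begin{proof}
Root $T$ at a leaf. Exactly $n-b+1$ nodes have children. For each of them choose one edge to a child, and let $E$ be the set of chosen edges. A subtree $S$ is left by at most one upward edge, and by at most $|S|=\capac(S)$ downward edges of $E$. So $E$ is admissible, and Theorem~\ref{skeleta} applies.
\end{proof}

A complex is $(d-1)$-connected whenever its $d$-skeleton is, so we obtain Conjecture~\ref{conj}.

\begin{theorem}\label{main}
For a tree $T$ with $n\ge 2$ nodes and $b$ leaves, $\Delta_T$ is $(n-b-1)$-connected.
\end{theorem}

Finally, we check that Theorem~\ref{skeleta} includes [He, Theorem~3.5], which asserts that $\Delta_T^{(|E|-1)}$ is shellable under the hypothesis below.

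\begin{proposition}\label{compare}
Let $E\subseteq E(T)$ have the following property. Whenever $U$ is a component of a forest obtained from $T$ by deleting zero or more edges outside $E$, contracting the edges of $U$ outside $E$ yields a tree of distributable capacity. Then $E$ is admissible.
\end{proposition}

\begin{proof}
Given a subtree $S$, delete the edges outside $E$ that leave $S$, and let $U$ be the component containing $S$. After the contractions, $S$ has become a subtree with some number $p\ge1$ of nodes and with $p-1$ edges. The degrees of these nodes in the contracted tree sum to at most $\capac(S)+p$. So the number of edges of $E$ leaving $S$ is at most $\capac(S)+p-2(p-1)\le\capac(S)+1$.
\end{proof}

\section{Consequences for greedy sorting}\label{sorting}

In [He], a shelling is derived from a sorting rule. One can also go the other way. The facets of $\Delta_{(T,\mm)}$ are the \emph{labellings}, which place $\capac(v)$ labels at each node $v$. Suppose that a shelling is given, as it is by Theorem~\ref{distrib} when the capacity is distributable. Call an edge $e$ an \emph{inversion} of a labelling $w$ if some earlier labelling agrees with $w$ away from the two ends of $e$.

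\begin{proposition}\label{sort}
Among the labellings containing a face $\sigma$, the earliest is the only one with no inversion inside a piece of $\sigma$.
\end{proposition}

\begin{proof}
If $w\supseteq\sigma$ has an inversion inside a piece of $\sigma$, then the earlier labelling witnessing it also contains $\sigma$. Conversely, suppose that an earlier labelling contains $\sigma$. By the shelling property, $\sigma$ lies in a codimension one face of $w$ that belongs to an earlier labelling. The one edge retained by that face is an inversion of $w$ inside a piece of $\sigma$.
\end{proof}

Taking $\sigma$ of codimension one shows that an inversion $e$ can be removed in exactly one way by redistributing the labels at its ends, and that doing so gives an earlier labelling. Hence, for any face $\sigma$, repeatedly removing inversions inside its pieces always terminates, and always at the same labelling. This is greedy sorting as in [He, Theorem~4.1]. We do not recover Hersh's particular inversion function, and for our rule the status of an edge may depend on labels far from it.

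\section{Sharpness of the bound}\label{sharp}

Applied to a star with $m$ leaves and a center of capacity $n-m\ge m-1$, Theorem~\ref{distrib} returns Ziegler's result that $M_{m,n}$ is vertex decomposable for $n\ge2m-1$. Just outside this range lies $M_{3,4}$, which is a torus [BLVZ]. It can be used to show that the dimension in Corollary~\ref{nb} cannot be raised for all trees.

\begin{proposition}
Let $T$ consist of two three-leaf stars and an edge $e$ joining a leaf of one to a leaf of the other, so that $n=8$ and $b=4$. Then $\Delta_T^{(5)}$ is not shellable.
\end{proposition}

\begin{proof}
The link in $\Delta_T^{(5)}$ of a cut at $e$ is the $4$-skeleton of the join $M_{3,4}*M_{3,4}$. It is pure of dimension $4$. By the K\"unneth formula for joins, its third rational homology group is
\[
H_1(M_{3,4};\mathbb{Q})\otimes H_1(M_{3,4};\mathbb{Q})\ne0 .
\]
So this link is not shellable, whereas all links in a shellable complex are.
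\end{proof}

\begin{remark}
Question~6.2 of [He] asks whether the skeleton of $\Delta_T$ of dimension $n-\max_v\deg(v)$ is always shellable. The tree above has maximum degree $3$, so the answer is no.
\end{remark}

\end{document}
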